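\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Ru}{\check{\mathcal{R}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\tp}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\lb}{\mathbf{l}}
\newcommand{\ib}{\mathbf{i}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
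\title{PBW bases in quantum Mickelsson algebras\\ via deformed roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\af$ be a simple complex Lie algebra and $\g$ the commutant of a Levi subalgebra.
Mudrov and Stukopin obtained explicit generators of the Mickelsson algebra $\hat Z_q(\af,\g)$ from quantum Lax operators. They proved the PBW property over $\C[[\hbar]]$ and conjectured it for every complex $q$ that is not a root of unity.
We prove this conjecture for all pairs $(\af,\g)$, with an explicit ordering of the generators that does not depend on $q$.
For each normal ordering adapted to $\g$ we also determine the exact set of $q$, other than roots of unity, where the PBW property fails.
This set can be non-empty precisely when $\af$ is of type $F_4$, $E_6$, $E_7$ or $E_8$.
\end{abstract}

\noindent{\small \underline{AMS classification codes}: 17B10, 17B37.}

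\section{Introduction}
The Mickelsson algebra of a pair $\af\supset\g$ acts on the $\g$-singular vectors of every $\af$-module and thereby governs branching.
It goes back to \cite{Mi}. Its structure theory, due to Zhelobenko \cite{Zh}, rests on the extremal projector $\wp$ of \cite{AST}; an account that includes quantum groups is given in \cite{KO1}.
For computations one wants generators that are given by closed formulas and whose ordered monomials form a basis, called a Poincar\'e-Birkhoff-Witt (PBW) basis.

In the quantum case these two demands are not easy to reconcile. Lusztig's root vectors generate a PBW basis, but they need not span a $U_q(\g)$-module, which makes the action of $\wp$ on them hard to evaluate. Entries of quantum Lax operators do span such modules. Ashton and Mudrov used them for non-exceptional pairs of co-rank one \cite{AM}.
For the commutant $\g$ of an arbitrary Levi subalgebra, Mudrov and Stukopin took entries $\psi^\pm_\mu$ of the Lax operators in the adjoint module and evaluated $z^\pm_\mu=\wp\psi^\pm_\mu$ as sums over routes in a Hasse diagram \cite[Theorem 7.3]{MS1}.
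Their PBW theorem for these generators, \cite[Proposition 9.2]{MS1}, is deduced from the classical limit and holds over $\C[[\hbar]]$.
They close with the conjecture that, for each $q\in\C^\times$ not a root of unity, the $\psi^\pm_\mu$ generate a PBW basis of
$U_q(\af)/(\g_-U_q(\af)+U_q(\af)\g_+)$ over the Cartan subalgebra.

To our knowledge this has remained open. The sequel \cite{MS2} relates the route formula to the inverse Shapovalov form and still extends scalars to $\C[[\hbar]]$ for the PBW statement. Hartwig \cite{H} has given summation formulas for relative extremal projectors in the non-quantum setting. Matassa \cite{Ma} has studied Levi-equivariant quantizations of nilradicals at transcendental $q$, with a view to differential calculi.

In this paper we prove the conjecture, together with the PBW theorem for the $z^\pm_\mu$, at every $q$ that is not a root of unity (Theorem \ref{Main}).
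The classical limit gives no control over an individual algebraic value of $q$, so we compute the transition to Lusztig's basis far enough to see where it degenerates.
For a normal ordering adapted to $\g$ the transition matrix is triangular, and its diagonal is governed by the coordinates of $q$-deformed positive roots. This gives a necessary and sufficient condition (Proposition \ref{criterion}).
We then exhibit, in every type, an ordering for which the relevant coordinates vanish only at roots of unity.
The choice of ordering matters. All adapted normal orderings work for classical $\af$ and for $G_2$, while in each of the other four types some of them fail at $q^2=-\frac12$.

Several ingredients come from elsewhere. The deformed reflections are those of Bouwknegt and Pilch \cite{BP} and Chari \cite{Ch}, see also \cite{FM}. Our use of Coxeter elements in type $E$ parallels the description of the inverse quantum Cartan matrix by Hernandez and Leclerc \cite{HL}. The lexicographic argument is of the kind used for the bar involution in the theory of canonical bases, cf.\ \cite{BCP}. Triangularity of the Mickelsson product with respect to weights was exploited in the classical case in \cite{Zh,KO2}.

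\section{Quantum groups and root vectors}
Let $\af=\af_-\oplus\kf\oplus\af_+$ be a simple complex Lie algebra with Cartan subalgebra $\kf$, positive roots $\Rm^+$, simple roots $\Pi=\{\al_1,\dots,\al_r\}$, root lattice $\Ga$ and Weyl group $W$.
Short roots have square length $2$, and $a_{ij}=2(\al_i,\al_j)/(\al_i,\al_i)$.

Unless it is treated as an indeterminate, $q\in\C^\times$ is not a root of unity. Put $q_i=q^{(\al_i,\al_i)/2}$ and $[z]_q=(q^z-q^{-z})/(q-q^{-1})$.
The algebra $\Ac=U_q(\af)$ is generated by $e_i$, $f_i$ and the group of elements $q^{h_\la}$, $\la\in\Ga$. Writing $h_i=h_{\al_i}$, its relations are the quantum Serre relations and
$$
q^{h_\la}e_iq^{-h_\la}=q^{(\la,\al_i)}e_i,\quad
q^{h_\la}f_iq^{-h_\la}=q^{-(\la,\al_i)}f_i,\quad
[e_i,f_j]=\delta_{ij}\frac{q^{h_i}-q^{-h_i}}{q_i-q_i^{-1}}.
$$
This agrees with \cite{MS1} up to rescaling of the $f_i$ and of the inner product.
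We write $\Ac=\Ac^-\Ac^0\Ac^+$ for the triangular decomposition, and $X[\la]$ for the subspace of weight $\la$ in $X$.
The linear anti-involution of $\Ac$ that swaps $e_i$ with $f_i$ and is the identity on $\Ac^0$ is denoted by $\omega$.

The comultiplication is $\Delta(e_i)=e_i\tp q^{h_i}+1\tp e_i$, $\Delta(f_i)=f_i\tp1+q^{-h_i}\tp f_i$, with group-like $q^{h_\la}$.
Inverting $q^{\pm h_i}$ in these two formulas gives a second comultiplication $\tilde\Delta$.
The quasi-R-matrix $\Ru$ is the unique series in $\prod_\la\Ac^+[\la]\tp\Ac^-[-\la]$ with constant term $1\tp1$ such that $\Ru\Delta(x)=\tilde\Delta(x)\Ru$ for all $x\in\Ac$.

Let $T_i$ be the braid operators of \cite[Chapter 8]{Ja}, denoted by $T''_{i,1}$ in \cite{L1}. For instance, $T_i(e_j)=e_ie_j-q_i^{-1}e_je_i$ if $a_{ij}=-1$.
They act on $\Ac$ and on its finite dimensional modules of type one, satisfy the braid relations, and obey $T_i(xv)=T_i(x)T_i(v)$.
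With respect to the $i$-th quantum $\mathfrak{sl}(2)$-subalgebra, $T_i$ fixes invariant vectors and multiplies the zero weight vector of a three-dimensional irreducible submodule by $-q_i^2$.

A reduced word $\ib=(i_1,\dots,i_N)$ of the longest element $w_0\in W$ defines a \emph{normal ordering} $\mu_1,\dots,\mu_N$ of $\Rm^+$ and root vectors of weights $\pm\mu_k$:
$$
\mu_k=s_{i_1}\cdots s_{i_{k-1}}\al_{i_k},\quad
E_k=T_{i_1}\cdots T_{i_{k-1}}(e_{i_k}),\quad
F_k=T_{i_1}\cdots T_{i_{k-1}}(f_{i_k}).
$$
For $\mb\in\Z_+^N$ put $|\mb|=\sum_km_k\mu_k$ and
$$
F^\mb=F_1^{m_1}\cdots F_N^{m_N},\qquad E^\mb=E_N^{m_N}\cdots E_1^{m_1}.
$$
We need three standard facts, due to Lusztig, Levendorskii-Soibelman, and Kirillov-Reshetikhin; see \cite[8.24, 8.30]{Ja}, \cite{LS} and \cite[I.6.10]{BG}.

\begin{propn}\label{standard}
{\rm(a)} The $F^\mb$ form a basis of $\Ac^-$, and the $E^\mb$ a basis of $\Ac^+$.

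{\rm(b)} For $k<l$, the product $F_lF_k$ is a linear combination of $F_kF_l$ and of monomials $F^\mb$ with $\mb$ supported strictly between $k$ and $l$. Likewise, $E_kE_l$ is a linear combination of $E_lE_k$ and of such $E^\mb$.

{\rm(c)} $\Ru=\Ru_1\cdots\Ru_N$, where $\Ru_k=1\tp1+(q_{i_k}-q_{i_k}^{-1})E_k\tp F_k+\cdots$ is a power series in $E_k\tp F_k$.
\end{propn}

\section{Mickelsson algebras and double cosets}
Fix a subset $\Pi_\g\subset\Pi$ and let $\g\subset\af$ be the corresponding semi-simple subalgebra. Denote its positive roots, root lattice and Weyl group by $\Rm^+_\g$, $\Ga_\g$ and $W_\g$. Put $\Rm^+_{\af/\g}=\Rm^+\setminus\Rm^+_\g$ and $n=\#\Rm^+_\g$.
For $X\subset\Ac$ we write $X\g_+=\sum Xe_i$ and $\g_-X=\sum f_iX$, with summation over $\al_i\in\Pi_\g$, and similarly in localizations of $\Ac$.

Let $\hat\Ac^0$ be a localization of the domain $\Ac^0$ at a multiplicative set of non-zero elements. We require the set to be stable under the shifts $q^{h_\la}\mapsto q^{(\la,\nu)}q^{h_\la}$, $\nu\in\Ga$, and to contain $[h_\al+c]_q$ for all $\al\in\Rm^+_\g$, $c\in\Z$. The ring $\hat U_q(\kf)$ of \cite{MS1} is of this kind.
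Put $\hat\Ac=\Ac\tp_{\Ac^0}\hat\Ac^0$ and $\hat\Jc=\hat\Ac\g_+$.

\begin{definition}
The Mickelsson algebra is $\hat Z_q(\af,\g)=\{a\in\hat\Ac\mid\hat\Jc a\subset\hat\Jc\}/\hat\Jc$.
\end{definition}

It is the space of $\g$-singular vectors in $\Vc=\hat\Ac/\hat\Jc$.
The extremal projector of $U_q(\g)$ is the unique series
\begin{equation}\label{projector}
\wp=1+\sum_{0\ne\la\in\Z_+\Pi_\g}\wp_\la,\qquad \wp_\la\in\Ac^-[-\la]\,\Ac^+[\la]\,\hat\Ac^0,
\end{equation}
such that $e_i\wp=\wp f_i=0$ for $\al_i\in\Pi_\g$, see \cite[Section 7]{T}. By uniqueness, $\omega(\wp)=\wp$.
By the PBW theorem, $\Ac^+/\Ac^+\g_+$ has finitely many weights in each class modulo $\Ga_\g$. Hence the series terminates on each vector of $\Vc$.

Let $D$ stand for either $\Ac^0$ or $\hat\Ac^0$. Put $\Ac_D=\Ac\tp_{\Ac^0}D$ and consider the double coset space
$$
\bar\Ac_D=\Ac_D/(\g_-\Ac_D+\Ac_D\g_+).
$$
A family of weight vectors in it is a left $D$-basis if and only if it is a right $D$-basis, so we do not specify the side.

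\begin{thm}[\cite{Zh,K,KO1}; cf.\ {\cite[Theorem 3.2]{MS1}}]\label{coset}
For $D=\hat\Ac^0$, the projection $\hat Z_q(\af,\g)\to\bar\Ac_D$ is an isomorphism of $D$-bimodules with inverse $a\mapsto\wp a$. It takes the multiplication to $a\diamond b=a\wp b$.
\end{thm}

Since $\omega(\wp)=\wp$, the map $\omega$ descends to an anti-automorphism of the product $\diamond$.

Put $B=\Ac^-D$. Let $\Nc^-$ be the image of $B$ in $\bar\Ac_D$, and let $\Nc^+=\omega(\Nc^-)$. The triangular decomposition gives
\begin{equation}\label{factor}
\Nc^-\simeq B/\g_-B,\qquad \Nc^-\tp_D\Nc^+\simeq\bar\Ac_D,
\end{equation}
where the second map is induced by the ordinary multiplication $B\times\omega(B)\to\Ac_D$.

\section{Lax operators in the adjoint module}
Let $V$ be the irreducible $\Ac$-module with the highest root as its highest weight. It has the character of $\af$; an explicit model is described in \cite{L2}.
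For each root $\nu$ choose a non-zero $v_\nu\in V[\nu]$. Let $v^*_\nu$ be the functional that equals $1$ on $v_\nu$ and vanishes on the other weight spaces.
Define functionals $\xi_i$ on $V[0]$ by
$$
e_iv=\xi_i(v)v_{\al_i}.
$$
They have no common kernel because $V$ is irreducible, so they form a basis of $V[0]^*$. Let $\{h^\bt\}_{\bt\in\Pi}$ be the dual basis of $V[0]$. For $\bt\notin\Pi_\g$ the vector $h^\bt$ is $U_q(\g)$-invariant.

\begin{definition}
A \emph{marking} assigns to each $\mu\in\Rm^+_{\af/\g}$ a simple root $\bt(\mu)\notin\Pi_\g$ that occurs in $\mu$ and depends only on the class of $\mu$ modulo $\Ga_\g$.
\end{definition}

Given a marking, the Lax operator entries of \cite[Section 9]{MS1} are
\begin{equation}\label{psi}
\begin{aligned}
\psi^-_\mu&=\frac{1}{q-q^{-1}}\,(v^*_\mu\tp\id)\bigl(\Ru\,(h^{\bt(\mu)}\tp1)\bigr)\in\Ac^-[-\mu],\\
\psi^+_\mu&=\frac{q^{h_\mu}}{q-q^{-1}}\,(\id\tp v^*_{-\mu})\bigl(\Ru^{-1}(1\tp h^{\bt(\mu)})\bigr)\in q^{h_\mu}\Ac^+[\mu].
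\end{aligned}
\end{equation}
A simple root that does not occur in $\mu$ would give zero here. Rescaling the $v_\nu$ only rescales the $\psi^\pm_\mu$. The Mickelsson generators are
$$
z^\pm_\mu=\wp\psi^\pm_\mu\in\hat Z_q(\af,\g),\qquad\mu\in\Rm^+_{\af/\g}.
$$

\begin{remark}
These elements are known in closed form. Fix a sign and a class of roots $\mu$ modulo $\Ga_\g$. The vectors $v_{\mp\mu}$ span a $U_q(\g)$-module $X$; index them, and the corresponding $\psi^\pm_\mu$ and $z^\pm_\mu$, by $j$. Let $\nu_j$ be their $\g$-weights, $\rho$ the Weyl vector of $\g$, and $\eta_j=h_{\nu_j}+(\nu_j,\rho)-\frac12(\nu_j,\nu_j)$. Let $\phi_{jk}$ be the matrix entries of $(\Ru_\g-1\tp1)/(q-q^{-1})$ with the left leg represented in $X$, where $\Ru_\g$ is the quasi-R-matrix of $U_q(\g)$. Then \cite[Theorem 7.3]{MS1} reads
$$
z_j=\psi_j+\sum_{j\succ j_1\succ\dots\succ j_s}\phi_{jj_1}\cdots\phi_{j_{s-1}j_s}\psi_{j_s}\prod_{a=1}^{s}\frac{q^{-(\eta_j-\eta_{j_a})}}{[\eta_j-\eta_{j_a}]_q},
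$$
where $s\geqslant1$ and $\succ$ is the partial order of the Hasse diagram of $X$. This formula makes our basis explicit, but the proofs below do not depend on it.
\end{remark}

\section{Deformed roots}
In this section we find when the root vector of weight $\pm\mu$ occurs in $\psi^\pm_\mu$.
Following \cite{BP,Ch}, define operators on $\Ga\tp\Z[q,q^{-1}]$, with $q$ an indeterminate, by
\begin{equation}\label{S}
S_j\al_i=\al_i-q_j^{-1}[a_{ji}]_{q_j}\al_j.
\end{equation}
At $q=1$ they become the simple reflections $s_j$. The operator $S_j$ changes only the $j$-th coordinate of a vector $\sum_ix_i\al_i$:
\begin{equation}\label{coord}
x_j\mapsto-q_j^{-2}x_j+q_j^{-1}\sum_{i\ne j}[-a_{ji}]_{q_j}x_i.
\end{equation}

\begin{lemma}\label{zero-weight}
The vectors $v_{\al_i}$ can be scaled so that $\xi_i\circ T_j^{-1}=\xi_i-q_j^{-1}[a_{ji}]_{q_j}\xi_j$ for all $i,j$.
\end{lemma}
\begin{proof}
Write $e_if_jv_{\al_j}=C_{ij}v_{\al_i}$. As $2\al_j$ is not a weight, $C_{jj}=[2]_{q_j}$.
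If $i\ne j$ and $a_{ij}=0$, then $e_iv_{\al_j}=0$ and $C_{ij}=0$.

Let $i,j$ be adjacent, with $\al_j$ not shorter than $\al_i$, so that $a_{ji}=-1$. Neither $\al_i+2\al_j$ nor $\al_j-\al_i$ is a weight. Therefore $e_jf_j$ is the identity on $V[\al_i+\al_j]$, and $f_iv_{\al_j}=0$. This gives
$$
C_{ij}C_{ji}v_{\al_j}=e_jf_ie_if_jv_{\al_j}=f_i(e_jf_j)e_iv_{\al_j}=f_ie_iv_{\al_j}=[-a_{ij}]_{q_i}v_{\al_j}.
$$
Thus $C_{ij}C_{ji}=[a_{ji}]_{q_j}[a_{ij}]_{q_i}\ne0$. The Dynkin diagram is a tree, so rescaling achieves $C_{ij}=[a_{ji}]_{q_j}$ for all $i,j$.

Now $V[0]=\ker\xi_j\oplus\C f_jv_{\al_j}$. On the two summands $T_j$ acts by $1$ and $-q_j^2$, while $f_je_j$ acts by $0$ and $[2]_{q_j}$. Hence
$$
T_j^{-1}v=v-q_j^{-1}f_je_jv=v-q_j^{-1}\xi_j(v)f_jv_{\al_j},\qquad v\in V[0].
$$
It remains to apply $\xi_i$.
\end{proof}

So $S_j$ is the contragredient action of $T_j$ on $V[0]^*$, under the identification $\al_i\mapsto\xi_i$. In particular the $S_j$ satisfy the braid relations for infinitely many $q$, hence identically. We may therefore define $S_w$ through any reduced word of $w\in W$.

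\begin{definition}
The \emph{deformed roots} of a reduced word $\ib$ are
$$
S_{i_1}\cdots S_{i_{k-1}}\al_{i_k}=\sum_{\bt\in\Pi}c_{k,\bt}(q)\,\bt,\qquad c_{k,\bt}\in\Z[q,q^{-1}].
$$
\end{definition}
\noindent Note that $c_{k,\bt}(1)$ is the multiplicity of $\bt$ in $\mu_k$.

\begin{propn}\label{leading}
Let $\mu=\mu_k\in\Rm^+_{\af/\g}$ and $\bt=\bt(\mu)$. Expand $\psi^-_\mu$ in the basis $F^\mb$, and $q^{-h_\mu}\psi^+_\mu$ in the basis $E^\mb$. The coefficient of $F_k$, respectively $E_k$, vanishes if and only if $c_{k,\bt}(q)=0$.
\end{propn}
\begin{proof}
By Proposition \ref{standard}(c), the right leg of $\Ru=\Ru_1\cdots\Ru_N$ is already expanded in the $F^\mb$, and the left leg of $\Ru^{-1}=\Ru_N^{-1}\cdots\Ru_1^{-1}$ in the $E^\mb$. So the two coefficients are non-zero multiples of $v^*_\mu(E_kh^\bt)$ and $v^*_{-\mu}(F_kh^\bt)$.

Put $T=T_{i_1}\cdots T_{i_{k-1}}$, $i=i_k$ and $v=T^{-1}h^\bt\in V[0]$. Then $E_kh^\bt=T(e_iv)$ and $F_kh^\bt=T(f_iv)$. A zero weight vector of a finite dimensional module is killed by $e_i$ if and only if it is killed by $f_i$. Since $\dim V[\pm\mu]=1$, each coefficient vanishes exactly when $\xi_i(v)=0$. By Lemma \ref{zero-weight}, $\xi_i(v)=(\xi_i\circ T^{-1})(h^\bt)=c_{k,\bt}(q)$.
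\end{proof}

The next lemma follows the usual proof of positivity of roots in a Coxeter group; cf.\ \cite{Ch,FM} for closely related statements.

\begin{lemma}\label{positive}
All $c_{k,\bt}$ have non-negative coefficients.
\end{lemma}
\begin{proof}
We show that the coordinates of $S_w\al_i$ lie in $\Z_+[q,q^{-1}]$ whenever $\ell(ws_i)>\ell(w)$.

First let $w\in\langle s_i,s_j\rangle$. If $a_{ij}=0$, then $S_w\al_i=\al_i$. Otherwise we apply $S_j,S_i,S_j,\dots$ in turn to $\al_i$, using (\ref{coord}). In type $A_2$ this gives $\al_i\mapsto\al_i+q_j^{-1}\al_j\mapsto q_j^{-1}\al_j$. For the other types put $p=q^{-1}$, $[m]=[m]_q$, and write the coordinate of the short root first:
$$
\begin{array}{ll}
B_2:&(1,0)\mapsto(1,p^2)\mapsto(p^4,p^2)\mapsto(p^4,0),\\[2pt]
&(0,1)\mapsto(p[2],1)\mapsto(p[2],p^2)\mapsto(0,p^2),\\[5pt]
G_2:&(1,0)\mapsto(1,p^3)\mapsto(p^5[2],p^3)\mapsto(p^5[2],p^7)\mapsto(p^{10},p^7)\mapsto(p^{10},0),\\[2pt]
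&(0,1)\mapsto(p[3],1)\mapsto(p[3],p^3[2])\mapsto(p^5[3],p^3[2])\mapsto(p^5[3],p^6)\mapsto(0,p^6).
\end{array}
$$

In general we use induction on $\ell(w)$. For $w\ne1$ choose $j$ with $\ell(ws_j)<\ell(w)$; then $j\ne i$. Write $w=w'w''$, where $w''\in\langle s_i,s_j\rangle$ and $w'$ is the shortest element of $w\langle s_i,s_j\rangle$.
The lengths add, $w''\ne1$, and $\ell(w''s_i)>\ell(w'')$. By the rank two case, $S_{w''}\al_i$ is a $\Z_+[q,q^{-1}]$-combination of $\al_i$ and $\al_j$. The induction hypothesis applies to both $S_{w'}\al_i$ and $S_{w'}\al_j$, and $S_w=S_{w'}S_{w''}$.
\end{proof}

\section{Choice of the ordering}
\begin{definition}
A reduced word of $w_0$ is \emph{regular} if all zeros in $\C^\times$ of each non-zero polynomial $c_{k,\bt}$ are roots of unity.
\end{definition}

Deformed roots can be computed by reading the word from left to right. Start with $Y_i=\al_i$. At a letter $j$, record $Y_j$ and then make the simultaneous substitution
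\begin{equation}\label{game}
Y_j\mapsto-q_j^{-2}Y_j,\qquad Y_i\mapsto Y_i+q_j^{-1}[-a_{ji}]_{q_j}Y_j\quad(i\ne j).
\end{equation}
By (\ref{S}), after $k$ letters we have $Y_i=S_{i_1}\cdots S_{i_k}\al_i$, so the recorded vectors are the deformed roots. Each coordinate can be followed separately. A word is reduced if and only if all recorded vectors are positive roots at $q=1$. We number the nodes as in \cite{Bou}.

\begin{propn}\label{regular}
For every simple $\af$ there is a regular word. In types $A$, $B$, $C$, $D$ and $G_2$, every reduced word of $w_0$ is regular.
\end{propn}
\begin{proof}
If $c_{k,\bt}(1)\leqslant2$, then by Lemma \ref{positive} the polynomial $c_{k,\bt}$ is $0$, $q^a$ or $q^a+q^b$. This settles the classical types, where no multiplicity exceeds $2$. In type $G_2$ all deformed roots appear in the proof of Lemma \ref{positive}, and their non-zero coordinates are $1$, $[2]$ or $[3]$ up to powers of $q$.

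\emph{Type $E$.} Split the nodes into two sets $I_+$, $I_-$ of pairwise non-adjacent nodes. Put $s_\pm=\prod_{j\in I_\pm}s_j$ and $S_\pm=\prod_{j\in I_\pm}S_j$. The alternating product $s_+s_-s_+\cdots$, with the Coxeter number of factors, is a reduced expression of $w_0$ \cite[Ch.\ V, \S6, Ex.\ 2]{Bou}.
Say that a vector has type $(\pm,a)$ if it is of the form
$$
q^{a+1}\sum_{j\in I_\pm}m_j\al_j+q^a\sum_{j\in I_\mp}m_j\al_j,\qquad m_j\in\Z.
$$
By (\ref{coord}), $S_\pm$ takes vectors of type $(\pm,a)$ to vectors of type $(\mp,a-1)$.
For $i\in I_\mp$, the root $\al_i$ has type $(\pm,0)$ and is fixed by $S_j$ for the other $j\in I_\mp$. The deformed root attached to a letter $i$ is thus obtained from $\al_i$ by applying $S_\pm,S_\mp,\dots$ in turn. Hence each $c_{k,\bt}$ is an integer times a power of $q$.

\emph{Type $F_4$.} Put $t=q^{-2}$, $u_2=1+t$, $u_3=1+t+t^2$. Replace the basis vector $\al_4$ by $q\al_4$, also in the initial value of $Y_4$. This changes the $c_{k,\bt}$ only by powers of $q$, and (\ref{game}) becomes
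\begin{equation}\label{F4}
\begin{array}{llll}
j=1:&Y_1\mapsto-t^2Y_1,&Y_2\mapsto Y_2+tY_1;&\\
j=2:&Y_2\mapsto-t^2Y_2,&Y_1\mapsto Y_1+tY_2,&Y_3\mapsto Y_3+tY_2;\\
j=3:&Y_3\mapsto-tY_3,&Y_2\mapsto Y_2+u_2Y_3,&Y_4\mapsto Y_4+Y_3;\\
j=4:&Y_4\mapsto-tY_4,&Y_3\mapsto Y_3+tY_4.&
\end{array}
\end{equation}
The word $(1,2,3,4,2,3,2,1,2,3,2,4,3,2,1)$ produces the following vectors.
$$
\begin{array}{r|c|l||r|c|l}
k&i_k&&k&i_k&\\ \hline
1&1&(1,\,0,\,0,\,0)&9&2&(t^4,\,t^2u_2,\,t^2u_2,\,0)\\
2&2&(t,\,1,\,0,\,0)&10&3&(t^5,\,t^3u_2,\,t^3u_2,\,t^3)\\
3&3&(t^2,\,t,\,1,\,0)&11&2&(t^5,\,t^3u_2,\,t^3u_2,\,t^3u_2)\\
4&4&(t^2,\,t,\,1,\,1)&12&4&(t^5,\,t^3u_2,\,t^2u_3,\,t^3)\\
5&2&(t^2,\,t,\,u_2,\,0)&13&3&(t^6,\,t^4u_2,\,t^3u_3,\,t^4u_2)\\
6&3&(t^3,\,t^2,\,tu_2,\,t)&14&2&(t^6,\,t^4u_2,\,t^3u_2^2,\,t^4u_2)\\
7&2&(t^3,\,t^2,\,tu_2,\,tu_2)&15&1&(t^7,\,t^4u_3,\,t^4u_2^2,\,t^5u_2)\\
8&1&(t^3u_2,\,tu_3,\,tu_2^2,\,t^2u_2)&&&
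\end{array}
$$
At $t=1$ these are the fifteen positive roots that contain $\al_1$. So the word is reduced, and we extend it in any way to a reduced word of $w_0$. The other nine roots lie in the subsystem of type $C_3$ spanned by $\al_2,\al_3,\al_4$ and have multiplicities at most $2$. All zeros of $u_2$ and $u_3$ are roots of unity, so the extended word is regular.
\end{proof}

\begin{propn}\label{bad}
In each of the types $F_4$, $E_6$, $E_7$, $E_8$ there is a reduced word of $w_0$ for which some $c_{k,\bt}$ equals $2+q^{-2}$ up to a power of $q$.
\end{propn}
\begin{proof}
In type $F_4$ take $\bt=\al_2$ and the word $(2,3,2,1,4,3,2)$. By (\ref{F4}) the recorded $\bt$-coordinates are
$$
1,\quad t,\quad t,\quad t+t^2,\quad t,\quad t^2,\quad t^2(2+t).
$$
In type $E$ take the trivalent node $\bt=\al_4$ and the word $(4,2,3,5,4,1,3,2,6,4,5)$. By (\ref{game}), with $p=q^{-1}$, the recorded $\bt$-coordinates are
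$$
1,\quad p,\quad p,\quad p,\quad 2p^2,\quad p^2,\quad 2p^3,\quad p^3,\quad p^2,\quad p^4,\quad p^3(2+p^2).
$$
All of them are positive at $q=1$. Hence both words are reduced and extend to reduced words of $w_0$.
\end{proof}

\subsection{Orderings adapted to a Levi subalgebra}
We call a reduced word of $w_0$, and its normal ordering, \emph{adapted} to $\g$ if $\Rm^+_\g=\{\mu_1,\dots,\mu_n\}$. The words constructed above need not be adapted. The next lemma repairs this without changing the polynomials that matter.

\begin{lemma}\label{adapt}
Let $\ib$ be a reduced word of $w_0$. Delete the letters $i_k$ with $\mu_k\in\Rm^+_\g$, and put in front a reduced word of the longest element $w_\g\in W_\g$. The result $\ib_\g$ is a reduced word of $w_0$ adapted to $\g$. For $\bt\notin\Pi_\g$, the $\bt$-coordinate of the deformed root attached to a surviving letter is the same in $\ib$ and in $\ib_\g$.
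\end{lemma}
\begin{proof}
Write $s_{i_1}\cdots s_{i_k}=\sigma_kd_k$, where $\sigma_k\in W_\g$ and $d_k$ is the shortest element of $W_\g d_k$. Recall that $d$ is shortest in $W_\g d$ if and only if $\mathrm{Inv}(d)=\{\gamma\in\Rm^+\mid d^{-1}\gamma<0\}$ does not meet $\Rm^+_\g$. In that case $\ell(\sigma d)=\ell(\sigma)+\ell(d)$ for all $\sigma\in W_\g$.

The passage from $k-1$ to $k$ is left multiplication by the reflection in $\mu_k$. If $\mu_k\in\Rm^+_\g$, then $d_k=d_{k-1}$.
Otherwise $\gamma=d_{k-1}\al_{i_k}=\sigma_{k-1}^{-1}\mu_k$ lies in $\Rm^+_{\af/\g}$, because this set is $W_\g$-stable. Then $\mathrm{Inv}(d_{k-1}s_{i_k})=\mathrm{Inv}(d_{k-1})\sqcup\{\gamma\}$. So $d_k=d_{k-1}s_{i_k}$, and the length grows by one.

Thus the surviving letters form a reduced word of $d_N$. Since $w_0=w_\g d_N$, the first assertion follows. The deformed roots attached to a surviving letter $i_k$ in the two words are
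$$
S_{\sigma_{k-1}}S_{d_{k-1}}\al_{i_k}\quad\mbox{and}\quad S_{w_\g}S_{d_{k-1}}\al_{i_k}.
$$
By (\ref{coord}), neither $S_{\sigma_{k-1}}$ nor $S_{w_\g}$ affects the coordinates outside $\Pi_\g$.
\end{proof}

\section{Construction of the PBW basis}
Fix a normal ordering adapted to $\g$. As before, $D$ is $\Ac^0$ or $\hat\Ac^0$, and $B=\Ac^-D$.
Let $(x_k)_{k=1}^N$ be either of the two systems $x_k=F_k$ and $x_k=\omega(E_k)$. In both cases the monomials $x^\mb=x_1^{m_1}\cdots x_N^{m_N}$ form a basis of the right $D$-module $B$, and the $x_k$ satisfy the relations stated for the $F_k$ in Proposition \ref{standard}(b).

Order the exponents lexicographically: $\mb'>\mb$ if $m'_j>m_j$ at the first index where they differ. Introduce right ideals $I_k=\sum_{j<k}x_jB$.

\begin{lemma}\label{ideals}
One has $x_kI_k\subset I_k$. The ideal $I_k$ is spanned over $D$ by the $x^\mb$ with $m_j>0$ for some $j<k$.
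\end{lemma}
\begin{proof}
For $j<k$, Proposition \ref{standard}(b) expresses $x_kx_j$ through monomials whose first factor has index less than $k$. This proves the inclusion.

The monomials in the second assertion clearly lie in $I_k$. We show that they span by induction on $k$, starting from $I_1=0$. We have $I_{k+1}=I_k+x_kB$. If $m_j=0$ for all $j<k$, then $x_kx^\mb$ is an ordered monomial containing $x_k$. Otherwise $x^\mb\in I_k$, and so $x_kx^\mb\in I_k$.
\end{proof}

\begin{lemma}\label{triangular}
Let $y_k\in B[-\mu_k]$, $k=1,\dots,N$, and suppose that the coefficient of $x_k$ in $y_k$ is a scalar $\kappa_k\in\C$. Then
$$
y_1^{m_1}\cdots y_N^{m_N}\in\kappa_1^{m_1}\cdots\kappa_N^{m_N}\,x^\mb+\sum_{\mb'>\mb}x^{\mb'}D.
$$
\end{lemma}
\begin{proof}
The element $(s_{i_1}\cdots s_{i_{k-1}})^{-1}$ takes $\mu_k$ to a simple root and all $\mu_j$ with $j>k$ to other positive roots. Hence $x_k$ is the only ordered monomial of weight $-\mu_k$ in $x_k,\dots,x_N$, and $y_k-\kappa_kx_k\in I_k$.
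As $I_k$ is a right ideal with $x_kI_k\subset I_k$, left multiplications by $y_k$ and by $\kappa_kx_k$ preserve $I_k$ and induce the same operator on $B/I_k$.

We prove the formula for $\mb$ supported on $\{k,\dots,N\}$ by descending induction on $k$, the case $k=N+1$ being trivial. Let $\lb$ be obtained from $\mb$ by setting $m_k=0$. Then
$$
y_k^{m_k}\cdots y_N^{m_N}\equiv\kappa_k^{m_k}x_k^{m_k}\cdot y_{k+1}^{m_{k+1}}\cdots y_N^{m_N}\mod I_k.
$$
By Lemma \ref{ideals}, all monomials in $I_k$ have exponents greater than $\mb$. Substitute the induction hypothesis into the right-hand side. Its leading term gives the required multiple of $x^\mb$.
Consider a term $x^{\lb'}$ with $\lb'>\lb$. If it lies in $I_k$, then so does $x_k^{m_k}x^{\lb'}$. If not, then $x_k^{m_k}x^{\lb'}$ is the ordered monomial with exponent $\lb'+(\mb-\lb)>\mb$.
\end{proof}

Let $M\subset\Z_+^N$ be the set of exponents supported on $\{n+1,\dots,N\}$. By their weights, $x_1,\dots,x_n$ lie in $\g_-B$ and include non-zero multiples of all $f_i$ with $\al_i\in\Pi_\g$. Hence $\g_-B=I_{n+1}$. By Lemma \ref{ideals} and (\ref{factor}), the $x^\mb$ with $\mb\in M$ form a $D$-basis of $\Nc^-$, and the $F^\mb E^\lb$ with $\mb,\lb\in M$ form a $D$-basis of $\bar\Ac_D$.

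The Mickelsson product differs from the ordinary one, and the next two lemmas account for the difference. Whenever $\diamond$ is involved, $D=\hat\Ac^0$ is understood.

\begin{lemma}\label{half}
For $k>n$ let $b_k\in\Ac^-[-\mu_k]$, and let $\kappa_k$ be the coefficient of $x_k$ in $b_k$. Consider either of the families
$$
\bigl\{b_{n+1}^{m_{n+1}}\cdots b_N^{m_N}\bigr\}_{\mb\in M},\qquad
\bigl\{b_{n+1}^{\diamond m_{n+1}}\diamond\dots\diamond b_N^{\diamond m_N}\bigr\}_{\mb\in M}
$$
in $\bar\Ac_D$. It is a $D$-basis of $\Nc^-$ if all $\kappa_k\ne0$, and it is linearly dependent over $D$ otherwise.
\end{lemma}
\begin{proof}
We have $U_q(\g_+)B\subset B\,U_q(\g_+)\subset B+\hat\Jc$. By (\ref{projector}), the vector $\wp b_k\in\Vc$ therefore has a representative $\tilde b_k\in b_k+\g_-B$ of weight $-\mu_k$. As $\g_-B=I_{n+1}$, the coefficient of $x_k$ in $\tilde b_k$ is again $\kappa_k$.
For every $a\in\hat\Ac$, the class $a\diamond b_k$ is represented by $a\tilde b_k$. So the $\diamond$-monomials in the $b_k$ are represented by the ordinary monomials in the $\tilde b_k$.

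Apply Lemma \ref{triangular} with $y_k=x_k$ for $k\leqslant n$, and with $y_k=b_k$ or $y_k=\tilde b_k$ for $k>n$. Then reduce modulo $I_{n+1}$. In each weight, either family is related to the basis $\{x^\mb\}_{\mb\in M}$ by a finite triangular matrix with diagonal entries $\prod_k\kappa_k^{m_k}\in\C$. Since $D$ is a commutative domain, both assertions follow.
\end{proof}

\begin{lemma}\label{glue}
The product $\diamond$ induces an isomorphism $\Nc^-\tp_D\Nc^+\to\bar\Ac_D$.
\end{lemma}
\begin{proof}
This is a well-defined map of $D$-bimodules because $\wp$ commutes with $D$. By (\ref{projector}), for $\mb,\lb\in M$,
$$
F^\mb\diamond E^\lb\in F^\mb E^\lb+\sum F^{\mb'}E^{\lb'}D,
$$
where the sum is over $\mb',\lb'\in M$ such that $|\mb'|-|\mb|=|\lb'|-|\lb|$ is a non-zero element of $\Z_+\Pi_\g$.
Each root in $\Rm^+_{\af/\g}$ contains a simple root outside $\Pi_\g$. So only finitely many $\mb\in M$ have $|\mb|$ in a given class modulo $\Ga_\g$. The matrix of the map is therefore a direct sum of finite unitriangular blocks.
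\end{proof}

For $\mb\in M$ put
$$
z^-_\mb=(z^-_{\mu_{n+1}})^{m_{n+1}}\cdots(z^-_{\mu_N})^{m_N},\qquad
z^+_\mb=(z^+_{\mu_N})^{m_N}\cdots(z^+_{\mu_{n+1}})^{m_{n+1}}.
$$
Define $\psi^\pm_\mb\in\Ac$ by the same formulas, with $\psi$ in place of $z$.

\begin{propn}\label{criterion}
Fix a normal ordering adapted to $\g$, a marking, and $q\in\C^\times$ not a root of unity. The following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] $c_{k,\bt(\mu_k)}(q)\ne0$ for all $k>n$.
\item[\rm(b)] The $\psi^-_\mb\psi^+_\lb$, $\mb,\lb\in M$, form a basis of $\Ac/(\g_-\Ac+\Ac\g_+)$ over $\Ac^0$.
\item[\rm(c)] The $z^-_\mb z^+_\lb$, $\mb,\lb\in M$, form a basis of $\hat Z_q(\af,\g)$ over $\hat\Ac^0$.
\end{itemize}
If {\rm(a)} fails, then both families are linearly dependent.
\end{propn}
\begin{proof}
We may drop the factors $q^{h_\mu}$ from (\ref{psi}), as this multiplies each monomial by a unit of $\Ac^0$. By Theorem \ref{coset}, monomials in the $z^\pm_\mu$ correspond to $\diamond$-monomials in the $\psi^\pm_\mu$.

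Apply Lemma \ref{half} twice: to $x_k=F_k$, $b_k=\psi^-_{\mu_k}$, and to $x_k=\omega(E_k)$, $b_k=\omega(\psi^+_{\mu_k})$. In both cases Proposition \ref{leading} says that $\kappa_k=0$ if and only if $c_{k,\bt(\mu_k)}(q)=0$.
If (a) fails, then the monomials with $\lb=0$ are already dependent.

Suppose that (a) holds. The first application shows that $\{\psi^-_\mb\}$ and $\{z^-_\mb\}$ give bases of $\Nc^-$, for $D=\Ac^0$ and $D=\hat\Ac^0$ respectively. Since $\omega$ reverses both products, the second application shows that $\{\psi^+_\lb\}$ and $\{z^+_\lb\}$ give bases of $\Nc^+$. Now (b) follows from (\ref{factor}), and (c) from Lemma \ref{glue}.
\end{proof}

\begin{thm}\label{Main}
Let $\af$ be a simple complex Lie algebra and $\g$ the commutant of a standard Levi subalgebra.
\begin{itemize}
\item[\rm(i)] Take a regular word $\ib$ from Proposition \ref{regular} and order the roots by $\ib_\g$. Then, for every $q\in\C^\times$ that is not a root of unity and for every marking, the monomials $\psi^-_\mb\psi^+_\lb$ form a basis of
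$$
U_q(\af)/(\g_-U_q(\af)+U_q(\af)\g_+)
$$
over $\Ac^0$, and the monomials $z^-_\mb z^+_\lb$ form a basis of $\hat Z_q(\af,\g)$ over $\hat\Ac^0$.
\item[\rm(ii)] The same holds for every normal ordering adapted to $\g$ if $\af$ is of type $A$, $B$, $C$, $D$ or $G_2$. For arbitrary $\af$, it holds for every such ordering if $q$ is transcendental, or real positive and different from $1$.
\item[\rm(iii)] Let $\Pi_\g=\Pi\setminus\{\al_2\}$ in type $F_4$, or $\Pi_\g=\Pi\setminus\{\al_4\}$ in type $E_6$, $E_7$ or $E_8$. Then there is a normal ordering adapted to $\g$ for which both families are linearly dependent at $q^2=-\frac12$.
\end{itemize}
\end{thm}
\begin{proof}
We check condition (a) of Proposition \ref{criterion}. For any adapted ordering, the polynomials $c_{k,\bt(\mu_k)}$ with $k>n$ are non-zero, because $\bt(\mu_k)$ occurs in $\mu_k$.

(i) By Lemma \ref{adapt}, these polynomials for $\ib_\g$ are among the polynomials of the regular word $\ib$. So their zeros in $\C^\times$ are roots of unity.

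(ii) In the listed types every word is regular, by Proposition \ref{regular}. In general the polynomials have non-negative integer coefficients, by Lemma \ref{positive}. So they have neither positive nor transcendental zeros.

(iii) Here the marking is unique. Apply Lemma \ref{adapt} to the word of Proposition \ref{bad}. The letter that carries the polynomial $2+q^{-2}$ survives, since its root contains the simple root outside $\Pi_\g$. Thus (a) fails at $q^2=-\frac12$.
\end{proof}

\begin{remark}
The conjecture of \cite{MS1} does not prescribe an order of the factors. Part (i) proves it with one order that serves all $q$ at once. Part (iii) shows that the stronger statement with an arbitrary order is false, even within adapted normal orderings. The failure there is a linear dependence, so further localization of $\Ac^0$ cannot remove it. We make no claim about orders that are not adapted normal orderings.
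\end{remark}

\begin{thebibliography}{MS2}
\bibitem[AM]{AM} Ashton, T., Mudrov, A.: \emph{R-matrix and Mickelsson algebras for orthosymplectic quantum groups}, J. Math. Phys. \textbf{56} (2015); arXiv:1410.6493.

\bibitem[AST]{AST} Asherova, R., Smirnov, Yu., Tolstoy, V.: \emph{Projection operators for simple Lie groups}, Theor. Math. Phys. \textbf{8} (1971), 813--825.

\bibitem[BCP]{BCP} Beck, J., Chari, V., Pressley, A.: \emph{An algebraic characterization of the affine canonical basis}, Duke Math. J. \textbf{99} (1999), 455--487.

\bibitem[Bou]{Bou} Bourbaki, N.: \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[BP]{BP} Bouwknegt, P., Pilch, K.: \emph{On deformed W-algebras and quantum affine algebras}, Adv. Theor. Math. Phys. \textbf{2} (1998), 357--397.

\bibitem[BG]{BG} Brown, K., Goodearl, K.: \emph{Lectures on algebraic quantum groups}, Birkh\"auser, 2002.

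\bibitem[Ch]{Ch} Chari, V.: \emph{Braid group actions and tensor products}, Int. Math. Res. Not. (2002), no.~7, 357--382.

\bibitem[FM]{FM} Fujita, R., Murakami, K.: \emph{Deformed Cartan matrices and generalized preprojective algebras I: Finite type}, arXiv:2109.07985.

\bibitem[H]{H} Hartwig, J.: \emph{ABRR summation formulas for relative extremal projectors}, arXiv:2608.30245.

\bibitem[HL]{HL} Hernandez, D., Leclerc, B.: \emph{Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. \textbf{701} (2015), 77--126.

\bibitem[Ja]{Ja} Jantzen, J.C.: \emph{Lectures on quantum groups}, Grad. Stud. Math. \textbf{6}, AMS, 1996.

\bibitem[K]{K} Khoroshkin, S.: \emph{Extremal projector and dynamical twist}, Theor. Math. Phys. \textbf{139} (2004), 582--597.

\bibitem[KO1]{KO1} Khoroshkin, S., Ogievetsky, O.: \emph{Mickelsson algebras and Zhelobenko operators}, J. Algebra \textbf{319} (2008), 2113--2165.

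\bibitem[KO2]{KO2} Khoroshkin, S., Ogievetsky, O.: \emph{Diagonal reduction algebras of $\mathfrak{gl}$ type}, Funct. Anal. Appl. \textbf{44} (2010), 182--198.

\bibitem[LS]{LS} Levendorskii, S., Soibelman, Ya.: \emph{Algebras of functions on compact quantum groups, Schubert cells and quantum tori}, Comm. Math. Phys. \textbf{139} (1991), 141--170.

\bibitem[L1]{L1} Lusztig, G.: \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[L2]{L2} Lusztig, G.: \emph{The canonical basis of the quantum adjoint representation}, arXiv:1602.07276.

\bibitem[Ma]{Ma} Matassa, M.: \emph{Equivariant quantizations of the positive nilradical and covariant differential calculi}, arXiv:2404.18544.

\bibitem[Mi]{Mi} Mickelsson, J.: \emph{Step algebras of semi-simple subalgebras of Lie algebras}, Rep. Math. Phys. \textbf{4} (1973), 307--318.

\bibitem[MS1]{MS1} Mudrov, A., Stukopin, V.: \emph{Mickelsson algebras via Hasse diagrams}, arXiv:2306.01592.

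\bibitem[MS2]{MS2} Mudrov, A., Stukopin, V.: \emph{Mickelsson algebras and the inverse Shapovalov form}, Algebra i Analiz \textbf{37} (2025), no.~4, 86--106; arXiv:2309.05318.

\bibitem[T]{T} Tolstoy, V.: \emph{Projection operator method for quantum groups}, arXiv:math/0104045.

\bibitem[Zh]{Zh} Zhelobenko, D.: \emph{Extremal projectors and generalized Mickelsson algebras over reductive Lie algebras}, Math. USSR-Izv. \textbf{33} (1989), 85--100.
\end{thebibliography}

\end{document}
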